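\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcounter{case}
\newenvironment{case}{\refstepcounter{case}\medskip\noindent{\bf Case \thecase. }}{\par}

\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cG{{\mathcal G}}
\def\ca{{\mathsf a}}
\def\cb{{\mathsf b}}
\def\co{{\mathsf o}}

\title{The Cayley isomorphism problem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite group $G$, we reduce isomorphism of countable graphs to isomorphism of connected Cayley graphs of $G$, using Cayley graphs that are represented on $G$ in continuum many inequivalent ways. Hence every CI-group is finite, which answers a question of Morris, and isomorphism of Cayley graphs of any fixed countably infinite group is Borel complete.
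\end{abstract}

\maketitle

\section{Introduction}

In 1967, \'Ad\'am \cite{Adam} asked whether isomorphic circulant graphs always differ by a multiplier. Babai \cite{Babai} carried the question over to arbitrary groups and to other combinatorial objects. Call an object with point set $G$ a {\bf Cayley object} of the group $G$ if it is invariant under left translations. The general problem is the following.
\begin{center}
{\it Given a group $G$ and a class $\mathcal C$ of objects, describe when two Cayley objects of $G$ in $\mathcal C$ are isomorphic.}
\end{center}
The simplest possible answer is that this happens only when an automorphism of $G$ maps one object to the other. In that case $G$ is a {\bf CI-group with respect to $\mathcal C$}. When no class is named, $\mathcal C$ is the class of undirected graphs. A CI-group with respect to digraphs, or to $k$-ary relational structures for some $k\ge 2$, is a CI-group.

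For finite groups there are many positive answers. P\'alfy \cite{Palfy} proved that a group of order $n$ is a CI-group with respect to all relational structures exactly when $n=4$ or $\gcd(n,\varphi(n))=1$. Dobson, Morris, Muzychuk and Spiga \cite{DMMS} recently found large families of nonabelian CI-groups with respect to ternary structures. The problem may also have a good answer when the CI property fails. Muzychuk \cite{Muzychuk} solved it for Cayley graphs of all finite cyclic groups, using an explicit set of permutations in place of the multipliers.

The study of infinite CI-groups was taken up by Morris, who obtained the following restriction.

\begin{thrm}[Morris, \cite{Morris}]\label{morris}
An infinite CI-group is periodic and is not locally finite.
\end{thrm}

She asked whether an infinite CI-group exists, and in particular whether a Tarski monster can be one. One may also ask whether some infinite group admits a solution in the spirit of Muzychuk's. We show that both questions have negative answers.

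Our first main result (Theorem~\ref{main}) applies to every infinite group $G$. It attaches to each countable graph $X$ a connected Cayley graph of $G$ whose isomorphism type determines, and is determined by, that of $X$. Each of these Cayley graphs arises from continuum many connection sets, no two of which are related by an automorphism of $G$. So every CI-group is finite, with respect to graphs, digraphs, or relational structures of any arity $k\ge2$ (Corollary~\ref{finite}). For countable $G$ the construction is Borel. Classifying the Cayley graphs of any one countably infinite group is therefore exactly as hard as classifying all countable graphs (Corollary~\ref{complete}). To our knowledge this is new even for $G=\Z$.

Our second main result (Theorem~\ref{universal}) is the principal step towards the first. It shows that the encoding graph can usually be chosen independently of the group. For instance, each countable graph is encoded by one arc-transitive graph that is a Cayley graph of \emph{every} finitely generated group that is not virtually abelian.

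We build Cayley graphs by finite approximation, a method due to Henson \cite{Henson} and to Cameron and Johnson \cite{CJ}; see \cite{Cameron} for a survey. Cameron showed that the random graph is a Cayley graph of $\Z$ in continuum many ways. Cameron and Johnson showed that it is a Cayley graph of every countable group satisfying a condition on square roots. For $n\ge4$, Henson's $K_n$-free graph is not a Cayley graph of any abelian group \cite{Cameron}, but Cherlin \cite{Cherlin} realised it on the free group and on the free nilpotent group of class two, both of countable rank. The principle that too many square roots force commutativity, which underlies Lemma~\ref{choose}, also appears in work of Leemann and de la Salle \cite{LS}.

On the side of complexity, Clemens \cite{Clemens} proved that isomorphism of countable vertex-transitive graphs is Borel complete (see also \cite{CCP}). His graphs are Cayley graphs of groups that vary with the graph being encoded. In the Cayley isomorphism problem the group is fixed, and it may have very few automorphisms. Finally, Sutherland \cite{Sutherland} has shown that every infinite group $G$ has $2^{|G|}$ pairwise nonisomorphic Cayley graphs with as few automorphisms as possible. Our graphs lie at the opposite extreme, since we need many isomorphisms between them.

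For uncountable $G$, we leave open whether all graphs on $|G|$ vertices can be encoded in the same way.

\section{Preliminaries}

Graphs are simple and undirected. We write $\cG$ for the set of graphs with vertex set $\N=\{0,1,\ldots\}$, and $2^\N$ for the set of all functions $\N\to\{0,1\}$.

\begin{defin}
A {\bf connection set} of a group $G$ is a set $S\subseteq G\setminus\{1\}$ with $S=S^{-1}$. The {\bf Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $g$ adjacent to $h$ when $g^{-1}h\in S$. Two connection sets are {\bf equivalent} if an automorphism of $G$ maps one onto the other.
\end{defin}

With the product topology, $\cG$ is a compact metrisable space, and so is the set of connection sets of a countable group.

\begin{defin}
Let $G$ be countably infinite. Isomorphism of Cayley graphs of $G$ is {\bf Borel complete} if there is a Borel map $X\mapsto S_X$ from $\cG$ to the connection sets of $G$ such that $X\cong Y$ if and only if $\Cay(G,S_X)\cong\Cay(G,S_Y)$.
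\end{defin}

This is the largest complexity that the isomorphism relation of a class of countable structures can have \cite{FS}.

\begin{defin}
The {\bf FC-centre} $\Delta(K)$ of a group $K$ is the normal subgroup consisting of the elements whose centralisers have finite index.
\end{defin}

\begin{defin}
A set $M$ of vertices of a graph is a {\bf module} if each vertex outside $M$ is adjacent to all or none of $M$. A graph with at least three vertices is {\bf prime} if its only module with more than one vertex is the whole vertex set.
\end{defin}

An intersection of modules is a module, and a prime graph is connected. The following known results will be used.

\begin{thrm}[Neumann, \cite{Neumann}]\label{neumann}
A group is not the union of finitely many cosets of subgroups of infinite index.
\end{thrm}

\begin{thrm}[Hall and Kulatilaka, \cite{HK}; Kargapolov, \cite{Kargapolov}]\label{hkk}
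Every infinite locally finite group has an infinite abelian subgroup.
\end{thrm}

\begin{thrm}[Friedman and Stanley, \cite{FS}]\label{fs}
There is a Borel map $X\mapsto L(X)$ from $\cG$ to the linear orders on $\N$ such that $X\cong Y$ if and only if $L(X)\cong L(Y)$. Isomorphism is not a Borel subset of $\cG\times\cG$.
\end{thrm}

\begin{thrm}[Gallai, \cite{Gallai}]\label{gallai}
If a finite graph with at least two vertices is connected and has connected complement, then its maximal proper modules partition its vertex set.
\end{thrm}

The next result is due to Nowitz \cite{Nowitz} for $p=2$, to Morris \cite{Morris38} for $p=3$, and to Somlai \cite{Somlai} for $p>3$. It concerns undirected graphs.

\begin{thrm}\label{elemab}
For every prime $p$, there is an integer $d$ such that $\Z_p^d$ is not a CI-group.
\end{thrm}

\section{A variation on the graphs of Henson}\label{sec:generic}

In this section we encode a graph $X\in\cG$ in two highly symmetric graphs $\Gamma_3(X)$ and $\Gamma_4(X)$. The vertices of $X$ are used as colours for pairs of points. We then forget all colours but one, and show that the others can be recovered up to renaming.

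\begin{defin}\label{def:bad}
The {\bf colours} are three symbols $\ca,\cb,\co$ and the elements of $\N$. We call $\co$ {\bf blank} and the elements of $\N$ {\bf numerical}. A {\bf colouring} of a set $\Omega$ assigns a colour $c(u,v)$ to each unordered pair of distinct points.

Fix $X\in\cG$. A triangle (a set of three points) is {\bf bad} if its sides have, in some order, one of the following lists of colours, where $x,y\in\N$:
\begin{itemize}
\item $(\ca,\ca,x)$ or $(\ca,\cb,x)$;
\item $(\ca,x,y)$ with $x\ne y$;
\item $(\cb,x,y)$ with $x\ne y$ and $x$ not adjacent to $y$ in $X$.
\end{itemize}
Other triangles are {\bf good}. A {\bf $3$-obstruction} is a bad triangle. A {\bf $4$-obstruction} is a bad triangle together with a fourth point joined to its three points by the colour $\ca$. For $r\in\{3,4\}$, a colouring is {\bf $r$-admissible} if it contains no $r$-obstruction.
\end{defin}

Note that no obstruction contains a blank pair.

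\begin{defin}
Let $c$ be a colouring of $\Omega$, let $F\subseteq\Omega$ be finite and nonempty, and let $\tau$ be a map from $F$ to the colours. We write $F_\tau$ for the colouring of $F\cup\{*\}$, with $*$ a new point, that agrees with $c$ on $F$ and gives $\{*,f\}$ the colour $\tau(f)$. A point $z\in\Omega\setminus F$ {\bf realises} $\tau$ if $c(z,f)=\tau(f)$ for all $f\in F$.

A colouring of a countably infinite set is {\bf $r$-generic} if it is $r$-admissible and $\tau$ is realised whenever $F_\tau$ is $r$-admissible.
\end{defin}

Generic colourings exist by Fra\"iss\'e's theorem, since admissible colourings can be amalgamated by leaving the new pairs blank. (Theorem~\ref{universal} also constructs them.) By the usual back-and-forth argument, any two $r$-generic colourings for $X$ are isomorphic, and every colour-preserving bijection between finite subsets of such a colouring extends to an automorphism.

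\begin{defin}
We denote by $\Gamma_r(X)$ the graph formed by the pairs of colour $\ca$ in an $r$-generic colouring for $X$.
\end{defin}

\begin{lem}\label{realise}
In an $r$-generic colouring the following hold.
\begin{enumerate}
\item If no bad triangle of $F_\tau$ contains $*$, then $\tau$ is realised.
\item If $r=3$, then every triangle is good. If $r=4$, then a triangle is good if and only if its points have a common neighbour in $\Gamma_4(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1). An $r$-obstruction in $F_\tau$ must contain $*$. By hypothesis, this is possible only if $r=4$ and $*$ is the fourth point. But every bad triangle has a numerical side, and this side forms a bad triangle $(\ca,\ca,x)$ with $*$. So $F_\tau$ is admissible.

Part (2). The case $r=3$ is clear, so let $r=4$. By admissibility, a bad triangle has no common neighbour. Let $T$ be a good triangle and let $\tau$ be constantly $\ca$ on $T$. Suppose that $T_\tau$ is a $4$-obstruction. As $T$ is good, the fourth point is some $u\in T$. Write $T=\{u,v,w\}$. Then $\{*,v,w\}$ is bad, so $c(v,w)$ is numerical, while $c(u,v)=c(u,w)=\ca$. This makes $T$ bad, a contradiction. Hence $\tau$ is realised.
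\end{proof}

\begin{prop}\label{encode}
Let $r\in\{3,4\}$ and $X,Y\in\cG$. The graph $\Gamma_r(X)$ is connected and arc-transitive, and its automorphism group is primitive on vertices. Moreover, $\Gamma_r(X)\cong\Gamma_r(Y)$ if and only if $X\cong Y$.
\end{prop}

\begin{proof}
We use Lemma~\ref{realise}~(1) throughout. In particular, every colour occurs, and if the list $(i,j,c(u,v))$ is not bad, then some $w$ satisfies $c(u,w)=i$ and $c(v,w)=j$.

Let $k$ be a colour. Any two points are joined by a path of two blank pairs, and the ends of a blank pair are joined by a path of two pairs of colour $k$. So the pairs of colour $k$ form a connected graph. The automorphism group of the colouring is transitive on points and on the ordered pairs of each colour. Thus an invariant equivalence relation that contains one pair of distinct points contains a whole colour class, and so is universal. This proves the first assertion.

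If $X\cong Y$, then renaming the numerical colours turns a generic colouring for $X$ into one for $Y$. Hence $\Gamma_r(X)\cong\Gamma_r(Y)$.

For the converse we recover $X$ from the graph $\Gamma_r(X)$ alone. By Lemma~\ref{realise}~(2), the graph determines which triangles are good. From Definition~\ref{def:bad} we then see that:
\begin{itemize}
\item a pair $\{u,v\}$ is numerical if and only if there is no good triangle $\{u,v,w\}$ with $w$ adjacent to both $u$ and $v$;
\item a pair $\{u,v\}$ that is neither an edge nor numerical has colour $\cb$ if and only if there is no good triangle $\{u,v,w\}$ with $\{u,w\}$ an edge and $\{v,w\}$ numerical.
\end{itemize}
Let $\approx$ be the smallest equivalence relation on numerical pairs such that $\{w,u\}\approx\{w,v\}$ whenever $\{u,v,w\}$ is good and $\{u,v\}$ is an edge. We claim that the classes of $\approx$ are the numerical colour classes.

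Equivalent pairs have the same colour, because $(\ca,x,y)$ is bad for $x\ne y$. Conversely, let $\{w,u\}$ and $\{w,v\}$ be distinct pairs of colour $x\in\N$. If $\{u,v\}$ is blank, choose $s$ with $c(s,w)=x$ and $c(s,u)=c(s,v)=\ca$. This is possible because $(\ca,x,x)$ and $(\ca,\ca,\co)$ are not bad, and it gives $\{w,u\}\approx\{w,s\}\approx\{w,v\}$. In general, choose $s$ with $c(s,w)=x$ and $c(s,u)=c(s,v)=\co$. The blank case then gives $\{w,u\}\approx\{w,s\}\approx\{w,v\}$. Since the pairs of colour $x$ form a connected graph, the claim follows.

Finally, distinct $x,y\in\N$ are adjacent in $X$ if and only if some good triangle has colours $(\cb,x,y)$. An isomorphism $\Gamma_r(X)\to\Gamma_r(Y)$ therefore induces a bijection between the numerical colour classes, and this bijection is an isomorphism $X\to Y$.
\end{proof}

\section{Some Tools}

The difficulty in making $\Gamma_r(X)$ a Cayley graph is that colouring one pair also colours all of its translates, and these may combine to form obstructions. We prevent this for the following groups.

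\begin{defin}
A countable group $K$ is {\bf $3$-suitable} if it is abelian and, in additive notation, $2K$ and $3K$ are infinite. It is {\bf $4$-suitable} if $\Delta(K)$ has infinite index in $K$.
\end{defin}

\begin{lem}\label{choose}
Let $K$ be $4$-suitable, let $\Delta=\Delta(K)$, and let $P\subseteq K$ be finite. Then there is $z\in K$ such that
\begin{enumerate}
\item[(i)] $z\notin P\Delta$;
\item[(ii)] $z^{-1}qz\notin P$ for all $q\in P\setminus\Delta$; and
\item[(iii)] $zqz\notin P$ for all $q\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a subset of $K$ \emph{small} if it is covered by finitely many cosets of subgroups of infinite index. Translates and finite unions of small sets are small, and $K$ is not small by Theorem~\ref{neumann}. If $h\notin\Delta$ and $Q$ is finite, then $\{v:v^{-1}hv\in Q\}$ is a finite union of cosets of the centraliser of $h$, so it is small. Hence the set $B$ of elements that violate (i) or (ii) is small.

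Suppose that every element outside $B$ violates (iii). Let $m=|P|$ and choose $g_0,\ldots,g_m$ in distinct cosets of $\Delta$. Let $w$ lie outside the small set $\bigcup_iBg_i^{-1}$. Each $wg_i$ violates (iii), and two of them do so with the same $q\in P$. So there are $i\ne j$ with $(wg_iq)^2,(wg_jq)^2\in PP$. Put $v=wg_iq$ and $h=q^{-1}g_i^{-1}g_jq$. Then $h\notin\Delta$ and $vh=wg_jq$, so
\[
v^{-1}hv=v^{-2}(vh)^2h^{-1}\in(PP)^{-1}PPh^{-1}.
\]
This confines $v$, and hence $w$, to a small set depending only on $(i,j,q)$. There are finitely many such triples, so $K$ is small, a contradiction.
\end{proof}

\begin{defin}
Fix $X\in\cG$ and an $r$-suitable group $K$. Let $D$ be a finite connection set of $K$, and let $\chi$ be a map from $D$ to the colours with $\chi(d^{-1})=\chi(d)$. Define a colouring $c_\chi$ of $K$ by setting $c_\chi(u,v)=\chi(u^{-1}v)$ if $u^{-1}v\in D$, and $c_\chi(u,v)=\co$ otherwise. We call $\chi$ a {\bf seed} if $c_\chi$ is $r$-admissible and, when $r=4$, $\chi$ is blank on $D\cap\Delta(K)$.
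\end{defin}

The colouring $c_\chi$ is invariant under left translations. The empty map is a seed, and extending a seed by finitely many blank values gives a seed.

\begin{lem}\label{extend}
Let $K$ be $r$-suitable and let $\chi$ be a seed with domain $D$. Let $F\subseteq K$ be finite with $F^{-1}F\subseteq D\cup\{1\}$, and suppose that $F_\tau$, formed from $c_\chi$, is $r$-admissible. Then there is $z\in K$, depending only on $D$ and $F$, such that the elements $f^{-1}z$ and $z^{-1}f$ $(f\in F)$ are all distinct and lie outside $D\cup\{1\}$, and the extension $\chi'$ of $\chi$ given by
\[
\chi'(f^{-1}z)=\chi'(z^{-1}f)=\tau(f)\qquad(f\in F)
\]
is a seed. In particular, $z$ realises $\tau$ in $c_{\chi'}$.
\end{lem}

\begin{proof}
Let $E=D\cup F\cup F^{-1}\cup\{1\}$ and $P=EEE$. Then $P$ is finite, $P=P^{-1}$, and $E\subseteq EE\subseteq P$.

\setcounter{case}{0}
\begin{case} $r=3$.
\end{case}

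We write $K$ additively. For $m\in\{1,2,3\}$, the set $\{z:mz\in P\}$ is a finite union of cosets of the kernel of multiplication by $m$. This kernel has infinite index $|mK|$. By Theorem~\ref{neumann}, we may choose $z$ with $z,2z,3z\notin P$. The elements $\pm(z-f)$ are then distinct and lie outside $D\cup\{0\}$.

Suppose that $c_{\chi'}$ has a bad triangle. None of its sides is blank, so they correspond to elements $s_1,s_2,s_3$ of the domain of $\chi'$ with $s_1+s_2+s_3=0$. Write $s_i=\varepsilon_iz+e_i$ with $\varepsilon_i\in\{0,\pm1\}$ and $e_i\in E$, where $\varepsilon_i=0$ exactly when $s_i\in D$. Then $(\varepsilon_1+\varepsilon_2+\varepsilon_3)z\in P$, which forces $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. Not all $\varepsilon_i$ are zero, because $\chi$ is a seed. So in some order the $s_i$ are $z-f$, $f'-z$ and $f-f'$, for distinct $f,f'\in F$. Their colours are those of the triangle $\{*,f,f'\}$ of $F_\tau$, which is good. This is a contradiction.

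\begin{case} $r=4$.
\end{case}

Let $\Delta=\Delta(K)$ and choose $z$ as in Lemma~\ref{choose}. By (i), the elements $f^{-1}z$ and $z^{-1}f$ lie outside $D\cup\Delta$. By (iii), $f^{-1}z\ne z^{-1}f'$ for all $f,f'\in F$. So $\chi'$ is well defined and is blank on the elements of $\Delta$ in its domain.

Call a pair $\{u,v\}$ \emph{old} if $u^{-1}v\in D$. Write $u\to v$ if $u^{-1}v\in z^{-1}F$, and call the pair \emph{new} if $u\to v$ or $v\to u$. A new pair is not old, and it carries exactly one arrow. Suppose that $O$ is a $4$-obstruction in $c_{\chi'}$. It has no blank pair, so each of its pairs is old or new, and at least one is new since $\chi$ is a seed. We claim that the following hold for distinct $u,v,w\in O$.
\begin{enumerate}
\item[(a)] If $u\to v$ and $u\to w$, then $\{v,w\}$ is old.
\item[(b)] If $\{u,v\}$ and $\{v,w\}$ are old, then $\{u,w\}$ is old.
\item[(c)] If $\{v,w\}$ is old and $\{u,v\}$, $\{u,w\}$ are new, then $u\to v$ and $u\to w$.
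\end{enumerate}
In (a) we have $v^{-1}w\in F^{-1}F\setminus\{1\}\subseteq D$. If (b) failed, then $z^{-1}f\in DD$ for some $f\in F$, so $z\in P$, contrary to (i).

For (c), put $d=v^{-1}w\in D$. As $\chi(d)$ is not blank, $d\notin\Delta$. If $v\to u$ and $w\to u$, then $d=z^{-1}ff'^{-1}z$ for some $f,f'\in F$. Since $\Delta$ is normal, $ff'^{-1}\in P\setminus\Delta$, contrary to (ii). If $v\to u\to w$, then $d=z^{-1}fz^{-1}f'$ for some $f,f'\in F$. Hence $zf^{-1}z=f'd^{-1}\in P$, contrary to (iii). The possibility $w\to u\to v$ is symmetric. This proves (c).

If all six pairs of $O$ were new, then one of its four points would be the tail of two arrows, contrary to (a). So $O$ has an old pair. By (b), being equal or forming an old pair is an equivalence relation on $O$. Let $Q$ be a class with at least two points. Then $Q\ne O$, and by (c) we have $u\to v$ for all $u\in O\setminus Q$ and $v\in Q$.

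Suppose that $u,u'\in O\setminus Q$ are distinct, and take $v\in Q$. If $\{u,u'\}$ is old, then (c) gives $v\to u$, which is false. If it is new, say $u\to u'$, then (a) shows that $\{u',v\}$ is old, which is also false. Therefore $O=Q\cup\{u\}$ for a single point $u$, and $Q\subseteq uz^{-1}F$. Left translation by $zu^{-1}$ carries $O$ into $F\cup\{z\}$, on which $c_{\chi'}$ is a copy of $F_\tau$. This contradicts the admissibility of $F_\tau$.
\end{proof}

Infinite elementary abelian groups need a different construction, for which we sharpen Theorem~\ref{elemab}.

\begin{lem}\label{prime}
For every prime $p$, some group $W=\Z_p^d$ has inequivalent connection sets $T_0,T_1$ such that $\Cay(W,T_0)$ and $\Cay(W,T_1)$ are isomorphic prime graphs.
\end{lem}

\begin{proof}
By Theorem~\ref{elemab}, there is a least $d$ for which $W=\Z_p^d$ has inequivalent connection sets $T_0,T_1$ with isomorphic Cayley graphs. These graphs are neither complete nor edgeless, so they have at least three vertices. Suppose that they are not prime.

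Partition each graph into its components if it is disconnected, and into the components of its complement if the complement is disconnected. Otherwise partition it into its maximal proper modules, using Theorem~\ref{gallai}. In each case the parts are proper modules, they are not all singletons, and the partition is respected by isomorphisms. In particular it is invariant under translations. So for $\Cay(W,T_i)$ it consists of the cosets of a subgroup $0<U_i<W$. As $U_i$ is a module, $T_i\setminus U_i$ is a union of cosets of $U_i$. Let $\overline T_i$ be its image in $W/U_i$.

An isomorphism between the two graphs may be assumed to fix $0$. It then maps $U_0$ onto $U_1$ and induces isomorphisms
\[
\Cay(U_0,T_0\cap U_0)\cong\Cay(U_1,T_1\cap U_1),\qquad
\Cay(W/U_0,\overline T_0)\cong\Cay(W/U_1,\overline T_1).
\]
By the minimality of $d$, there are group isomorphisms $\beta\colon U_0\to U_1$ and $\gamma\colon W/U_0\to W/U_1$ matching these connection sets. Some automorphism of the vector space $W$ restricts to $\beta$ and induces $\gamma$. It maps $T_0$ onto $T_1$, a contradiction.
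\end{proof}

\begin{lem}\label{subgroup}
Every infinite group $G$ has a countably infinite subgroup $K$ of one of the following types:
\begin{enumerate}
\item $K$ is $3$-suitable, and is either cyclic or periodic and locally cyclic;
\item $K$ is $4$-suitable and finitely generated;
\item $K$ is elementary abelian.
\end{enumerate}
\end{lem}

\begin{proof}
In an infinite locally cyclic group, multiplication by $2$ or $3$ has finite kernel, so such a group is $3$-suitable.

Assume first that $G$ has an infinite abelian subgroup $A$. If $A$ is not periodic, it contains $\Z$. If $A$ has elements of infinitely many prime orders, it contains an infinite direct sum of groups of distinct prime orders, which is locally cyclic. Otherwise $A$ has an infinite $p$-subgroup $A_p$. If $A_p$ has infinitely many elements of order $p$, we obtain (3). If not, then $A_p$ is a direct sum of finitely many cyclic and quasicyclic groups, so it contains the locally cyclic group $\Z_{p^\infty}$.

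Assume now that all abelian subgroups of $G$ are finite. By Theorem~\ref{hkk}, $G$ has an infinite finitely generated subgroup $K$. Let $A$ be a maximal abelian subgroup of $\Delta(K)$. As $A$ is finite, its centraliser in $\Delta(K)$ has finite index there. By maximality this centraliser is $A$. Hence $\Delta(K)$ is finite, and (2) holds.
\end{proof}

\section{The Main Result}

We first treat the three types of group in Lemma~\ref{subgroup}.

\begin{thrm}\label{universal}
Let $r\in\{3,4\}$ and let $K$ be $r$-suitable. There is a continuous map $(X,t)\mapsto S(X,t)$ from $\cG\times2^\N$ to the connection sets of $K$ such that
\[
\Cay(K,S(X,t))\cong\Gamma_r(X)\qquad\text{for all $X$ and $t$.}
\]
If $K$ is finitely generated, or is periodic and locally cyclic, then for each $X$ the sets $S(X,t)$ lie in $2^{\aleph_0}$ equivalence classes.
\end{thrm}

\begin{proof}
List as $(F_n,\tau_n)$, $n\in\N$, all pairs consisting of a finite nonempty subset of $K$ and a map from it to the colours. The list does not depend on $X$ or $t$. For each $D$ and $F$, fix an element $z$ as in the proof of Lemma~\ref{extend}. Starting from the empty seed, we extend the current seed at stage $n$ as follows.
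\begin{enumerate}
\item Add blank values so that the domain contains $F_n^{-1}F_n\setminus\{1\}$.
\item If $(F_n)_{\tau_n}$ is $r$-admissible, use Lemma~\ref{extend} to realise $\tau_n$.
\item Let $g_n$ be the element $z$ that Lemma~\ref{extend} provides for $F=\{1\}$ and $\tau(1)=\ca$. Give $g_n^{\pm1}$ the colour $\ca$ if $t(n)=1$, and the colour $\co$ if $t(n)=0$.
\item If $K$ is periodic and locally cyclic, let $K_n$ be the finite subgroup generated by the domain, and add blank values so that the domain becomes $K_n\setminus\{1\}$.
\end{enumerate}
Each step produces a seed. Let $\chi$ be the union of these seeds. By step (1), it is defined on all of $K\setminus\{1\}$. Put $c(u,v)=\chi(u^{-1}v)$ and $S(X,t)=\chi^{-1}(\ca)$.

An obstruction in $c$ would already appear at a finite stage, so $c$ is $r$-admissible. The colours of the pairs in $F_n$ are final after step (1) of stage $n$. Hence step (2) ensures that $c$ is $r$-generic, and $\Cay(K,S(X,t))\cong\Gamma_r(X)$. Each stage consults only finitely many adjacencies of $X$ and one value of $t$, so the map is continuous.

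Now fix $X$, and let $t,t'\in2^\N$ first differ at $n$. The two constructions agree up to and including the choice of $g_n$, and $g_n$ lies in exactly one of $S(X,t)$ and $S(X,t')$. So the sets $S(X,t)$ are distinct. If $K$ is finitely generated, then $\Aut(K)$ is countable, and these sets lie in $2^{\aleph_0}$ classes.

If $K$ is periodic and locally cyclic, then the two constructions produce the same subgroup $K_n$. It is characteristic, being the only subgroup of $K$ of its order. The sets $S(X,t)\cap K_n$ and $S(X,t')\cap K_n$ differ exactly in $g_n^{\pm1}$, so they have different sizes. Thus $S(X,t)$ and $S(X,t')$ are inequivalent.
\end{proof}

\begin{prop}\label{lex}
Let $K$ be a countably infinite elementary abelian $p$-group. There is a Borel map $(X,t)\mapsto S(X,t)$ from $\cG\times2^\N$ to the connection sets that generate $K$, such that $\Cay(K,S(X,t))\cong\Cay(K,S(Y,t'))$ if and only if $X\cong Y$, and $S(X,t)$ is equivalent to $S(X,t')$ only if $t=t'$.
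\end{prop}

\begin{proof}
Let $W,T_0,T_1$ be as in Lemma~\ref{prime}. Let $I$ be the disjoint union of two copies of $\N$, and identify $K$ with $\bigoplus_{\lambda\in I}W$. Given $X$, order $I$ as $\omega+L(X)$, with $L(X)$ as in Theorem~\ref{fs}. That is, the first copy of $\N$ has its usual order and precedes the second, which is ordered by $L(X)$. Regard $t$ as a function on the first copy, and extend it by $0$ to $I$. For $0\ne v\in K$, let $\ell(v)$ be the largest $\lambda$ with $v_\lambda\ne0$. Define
\[
S(X,t)=\{v\ne0: v_\lambda\in T_{t(\lambda)}\text{ for }\lambda=\ell(v)\}.
\]
This is a Borel function of $(X,t)$. The set $S(X,t)$ generates $K$, because $T_0$ and $T_1$ generate $W$.

Two vertices are adjacent exactly when, in the largest coordinate $\lambda$ where they differ, their entries are adjacent in $\Theta_\lambda=\Cay(W,T_{t(\lambda)})$. Choose an isomorphism $\Cay(W,T_1)\to\Cay(W,T_0)$ fixing $0$, and apply it in each coordinate with $t(\lambda)=1$. This shows that the isomorphism type of $\Cay(K,S(X,t))$ does not depend on $t$. So it depends only on the order type of $I$, and hence only on the isomorphism type of $X$.

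Let $K_{\le\lambda}$ and $K_{<\lambda}$ be the subgroups supported on the indices $\le\lambda$ and $<\lambda$, respectively. We claim that if $\ell(v)=\lambda$, then $K_{\le\lambda}$ is the smallest module containing $0$ and $v$. It is clearly a module. Let $M\subseteq K_{\le\lambda}$ be a module containing $0$ and $v$, and put $\overline M=\{u_\lambda:u\in M\}$. If $w\in K_{\le\lambda}$ and $w_\lambda\notin\overline M$, then $w\notin M$, so $w_\lambda$ is adjacent in $\Theta_\lambda$ to all or none of $\overline M$. Thus $\overline M$ is a module of the prime graph $\Theta_\lambda$ with at least two vertices, and $\overline M=W$. If now $w\in K_{\le\lambda}\setminus M$, then $w_\lambda$ is adjacent to all or none of $W\setminus\{w_\lambda\}$. This makes $W\setminus\{w_\lambda\}$ a module, which is impossible. The claim follows.

An isomorphism $\Cay(K,S(X,t))\to\Cay(K,S(Y,t'))$ may be assumed to fix $0$. By the claim, it maps the chain of subgroups $K_{\le\lambda}$ defined by $X$ onto the chain defined by $Y$. So it induces an isomorphism $\omega+L(X)\to\omega+L(Y)$. This must fix the initial copy of $\omega$ pointwise. Hence $L(X)\cong L(Y)$, and $X\cong Y$.

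If the isomorphism is a group automorphism, then for each $n$ in the initial copy of $\omega$ it induces an automorphism of $K_{\le n}/K_{<n}=W$ that maps $T_{t(n)}$ onto $T_{t'(n)}$. As $T_0$ and $T_1$ are inequivalent, $t=t'$.
\end{proof}

\begin{thrm}\label{main}
Let $G$ be an infinite group. To each $X\in\cG$ and $t\in2^\N$ one can assign a connection set $S(X,t)$ of $G$ in such a way that:
\begin{enumerate}
\item $\Cay(G,S(X,t))$ is connected;
\item $\Cay(G,S(X,t))\cong\Cay(G,S(Y,t'))$ if and only if $X\cong Y$;
\item for each $X$, the sets $S(X,t)$ lie in $2^{\aleph_0}$ equivalence classes; and
\item if $G$ is countable, then the assignment is Borel.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $K\le G$ be as in Lemma~\ref{subgroup}. The theorem holds for $K$. For types (1) and (2) this follows from Theorem~\ref{universal} and Proposition~\ref{encode}, and for type (3) it is Proposition~\ref{lex}. Let $S_K(X,t)$ be the resulting connection sets, each of which generates $K$. We may assume that $K\ne G$.

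The graph $\Cay(G,S_K(X,t))$ is a disjoint union of $|G:K|$ copies of the connected graph $\Cay(K,S_K(X,t))$. Two such unions are isomorphic if and only if their components are. Also, an automorphism of $G$ that maps $S_K(X,t)$ onto $S_K(X,t')$ restricts to an automorphism of $K$, since both sets generate $K$. So these sets satisfy (2), (3) and (4) in $G$. Now put
\[
S(X,t)=G\setminus\bigl(S_K(X,t)\cup\{1\}\bigr).
\]
Taking complements preserves (2), (3) and (4). The complement of a disconnected graph is connected, so (1) holds as well.
\end{proof}

\section{Applications}

Our first corollary answers the question raised in \cite{Morris}.

\begin{cor}\label{finite}
Every CI-group with respect to graphs, digraphs, or $k$-ary relational structures with $k\ge2$ is finite. In particular, no Tarski monster is a CI-group.
\end{cor}

\begin{proof}
For graphs this follows from parts (2) and (3) of Theorem~\ref{main}. A graph is a digraph. It can also be replaced by the $k$-ary relation consisting of the tuples $(u,v,\ldots,v)$ with $u$ adjacent to $v$, without changing its isomorphisms.
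\end{proof}

Thus P\'alfy's classification, and the restrictions on ternary CI-groups recorded in \cite{DMMS}, hold without any assumption of finiteness. Corollary~\ref{finite} alone needs only part of our argument. It can also be deduced from Theorem~\ref{morris}, Lemmas~\ref{choose} and~\ref{subgroup}, and the theorem of Cameron and Johnson \cite{CJ}.

The next corollary rules out much weaker solutions than the CI property. A {\bf solving set} for $G$ is a set $\Sigma$ of permutations of $G$ such that any two isomorphic Cayley graphs of $G$ are isomorphic by an element of $\Sigma$. We give the symmetric group on $G$ the topology of pointwise convergence.

\begin{cor}\label{complete}
Let $G$ be a countably infinite group. Isomorphism of Cayley graphs of $G$ is Borel complete, even when restricted to connected graphs, and it is not a Borel relation. Consequently, no Borel map from connection sets to real numbers is a complete isomorphism invariant, and no solving set for $G$ is a countable union of compact sets.
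\end{cor}

\begin{proof}
Fixing $t$ in Theorem~\ref{main} proves Borel completeness. If the relation were Borel, then so would be isomorphism on $\cG$, contrary to Theorem~\ref{fs}. A Borel complete invariant would make the relation Borel. Finally, let $C$ be a compact set of permutations of $G$. The triples $(\sigma,S,S')$ such that $\sigma\in C$ is an isomorphism from $\Cay(G,S)$ to $\Cay(G,S')$ form a compact set, whose projection to the pairs $(S,S')$ is closed. A solving set that is a countable union of compact sets would therefore make the relation Borel.
\end{proof}

For many groups these conclusions already hold among very symmetric graphs.

\begin{cor}\label{primitive}
Let $G$ be $\Z$, or a finitely generated group that is not virtually abelian. Then isomorphism of arc-transitive, vertex-primitive Cayley graphs of $G$ is Borel complete. Moreover, there are $2^{\aleph_0}$ pairwise nonisomorphic graphs, each of which is a Cayley graph of every finitely generated group that is not virtually abelian, in $2^{\aleph_0}$ inequivalent ways.
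\end{cor}

\begin{proof}
The group $\Z$ is $3$-suitable. Suppose that $G$ is finitely generated and $\Delta(G)$ has finite index. Then $\Delta(G)$ is finitely generated. Its centre is the intersection of the centralisers of its generators, and so has finite index. Thus a finitely generated group that is not virtually abelian is $4$-suitable. Now apply Theorem~\ref{universal} and Proposition~\ref{encode}, noting that $\cG$ has $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\begin{remark}
Case 2 of Lemma~\ref{extend} uses only that an obstruction has at least four points and no blank pair. We may therefore keep just the colours $\ca$ and $\co$, and take as obstructions the complete graphs on $n\ge4$ vertices in the colour $\ca$. The proof of Theorem~\ref{universal} then shows that Henson's $K_n$-free graph is a Cayley graph of every countable group whose FC-centre has infinite index. This class contains the two groups of Cherlin mentioned in the introduction.
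\end{remark}

\end{document}
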